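\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\newcommand{\Mat}{\mathrm M}
\newcommand{\F}{\mathbb F}
\newcommand{\mm}{\mathfrak m}

\title[Matrix rings and commuting pairs]{Finite matrix rings are determined by counting commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The commuting probability of a finite ring is the proportion of ordered pairs of its elements that commute. We prove that, for $n\geq8$, the matrix ring $\Mat_n(\F_q)$ is the unique smallest ring with its commuting probability. For $3\leq n\leq7$, the same holds among rings whose center has order divisible by $q$. Consequently, for $n\geq3$, the numbers of vertices and edges of the commuting graph distinguish $\Mat_n(\F_q)$ from all other rings of its order. For every $n\geq2$, the degree sequence distinguishes it from all other rings with identity, which gives a strong form of the conjecture of Akbari, Ghandehari, Hadian and Mohammadian. The proofs rest on a divisibility theorem for the number of commuting pairs in a finite ring.
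\end{abstract}
\maketitle

\section{Introduction}

Rings in this paper are associative and need not have an identity. For a finite ring $R$ with center $Z(R)$, put
\[
c(R)=|\{(x,y)\in R\times R: xy=yx\}|,\qquad \Pr(R)=\frac{c(R)}{|R|^2}.
\]
The number $\Pr(R)$ is the \emph{commuting probability} of $R$. Its study goes back to MacHale \cite{Mac}; see \cite{JU} for results on its possible values. A much finer invariant of a noncommutative ring is the \emph{commuting graph} $\Gamma(R)$, whose vertices are the noncentral elements and whose edges join distinct commuting elements. The following conjecture of Akbari, Ghandehari, Hadian and Mohammadian \cite{AGHM} says that this graph is enough to recognize a full matrix ring.

\begin{conjecture}\label{conj}
For every prime power $q$ and every $n\geq2$, a ring with identity whose commuting graph is isomorphic to $\Gamma(\Mat_n(\F_q))$ is isomorphic to $\Mat_n(\F_q)$.
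\end{conjecture}

By a theorem of Abdollahi \cite{A}, such a ring has order $q^{n^2}$. Mohammadian \cite{M} settled the case $n=2$, and Dorbidi \cite{D} the even sizes with no prime divisor greater than $3$. Dorbidi and Manaviyat \cite{DM} treated $n=3$ for rings whose center is a field. Most recently, H.~Shahverdi and V.~Shahverdi \cite{SS} proved the conjecture for all even $n$.

We show that, to recognize a matrix ring, one does not need to know which pairs commute. It is enough to know how many do.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and let $n\geq3$. Let $R$ be a finite ring such that
\begin{equation}\label{eq:hyp}
|R|\leq q^{n^2}\qquad\text{and}\qquad \Pr(R)=\Pr(\Mat_n(\F_q)).
\end{equation}
If $n\leq7$, assume also that $q$ divides $|Z(R)|$. Then $R\cong\Mat_n(\F_q)$.
\end{theorem}

The condition on the center holds automatically if $R$ is an $\F_q$-algebra with identity, or if $R$ has an identity and $q$ is prime. The theorem fails for $n=2$; see Remark \ref{rem:two}. For commuting graphs we obtain the following result, whose second part contains Conjecture \ref{conj}.

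\begin{theorem}\label{thm:graph}
Let $q$ be a prime power, let $n\geq2$, and let $R$ be a noncommutative ring. Each of the following conditions implies that $R\cong\Mat_n(\F_q)$.
\begin{enumerate}
\item[(a)] We have $n\geq3$ and $|R|=q^{n^2}$, and $\Gamma(R)$ has the same numbers of vertices and edges as $\Gamma(\Mat_n(\F_q))$.
\item[(b)] The graph $\Gamma(R)$ has the same degree sequence as $\Gamma(\Mat_n(\F_q))$, and either $n\geq3$ or $R$ has an identity.
\end{enumerate}
\end{theorem}

By (a), for $n\geq 3$ the ring $\Mat_n(\F_q)$ is also determined, among rings of its order, by the adjacency spectrum, the Laplacian spectrum or the chromatic polynomial of its commuting graph.

Behind these results is an arithmetic property that separates matrix rings from all other indecomposable finite rings.

\begin{theorem}\label{thm:div}
Let $R$ be a finite ring with no direct factor isomorphic to $\Mat_m(F)$, where $F$ is a field and $m\geq3$. Then $|R|\,|Z(R)|^2$ divides $c(R)^2$.
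\end{theorem}

The conclusion is false for every $\Mat_m(\F_q)$ with $m\geq3$, by Lemma \ref{lem:matrix}(a). Theorem \ref{thm:div} may be compared with the classical fact that the order of a finite group divides its number of commuting pairs. Related divisibility theorems, for invertible solutions of equations in rings, are due to Klyachko and Mkrtchyan \cite{KM}.

From \cite{SS} we take the idea of controlling the Jacobson radical by the power of the characteristic $p$ that divides a conjugation-invariant count. The objects counted there are certain centralizers, which have to be located in the graph. We count all commuting pairs instead, and we let the center act by translation while the units act by conjugation. The main step is to bound the overlap of these two actions, and this gives Theorem \ref{thm:div}. For a ring satisfying \eqref{eq:hyp}, the power of $p$ in $c(R)$ is so small that matrix rings must occur as direct factors. A quadratic inequality then determines their sizes, and the formula of Feit and Fine \cite{FF} shows that there is only one factor.

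\section{Preliminaries}

We write $C_R(x)$ for the centralizer of $x$ in $R$, $J(R)$ for the Jacobson radical, and $[R,R]$ for the additive group generated by the commutators $[x,y]=xy-yx$. If $R$ has an identity, $R^\times$ is its group of units. The exponent of a prime $p$ in a nonzero rational number $a$ is denoted by $v_p(a)$.

A \emph{$p$-ring} is a finite ring whose order is a power of $p$. Every finite ring is a direct product of $p$-rings for distinct primes $p$, and $c(R\times S)=c(R)c(S)$. For a $p$-ring $R$ we put
\begin{align*}
N(R)&=\log_p|R|, & z(R)&=\log_p|Z(R)|,\\
v(R)&=v_p(c(R)), & w(R)&=\log_p|Z(R)\cap[R,R]|.
\end{align*}
All four functions are additive on direct products. Since
\begin{equation}\label{eq:cosets}
c(R)=|Z(R)|^2\sum_{x\in R/Z(R)}[C_R(x):Z(R)],
\end{equation}
we have $v(R)\geq2z(R)$. This inequality is strict when $R$ is noncommutative, because then every index in \eqref{eq:cosets} is divisible by $p$.

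We begin with matrix rings. Put $t=1/q$ and $(t)_b=\prod_{i=1}^b(1-t^i)$. The theorem of Feit and Fine \cite{FF} states that
\begin{equation}\label{eq:FF}
c(\Mat_m(\F_q))=q^{m^2}(t)_m\sum_{b_1+2b_2+\dots+mb_m=m}\ \prod_{i=1}^m\frac{q^{b_i}}{(t)_{b_i}},
\end{equation}
where the $b_i$ are nonnegative integers. Asymptotic consequences of this formula can be found in \cite{FG}. We need the following explicit facts.

\begin{lemma}\label{lem:matrix}
Let $q=p^\ell$ and $m\geq1$, and write $c(\Mat_m(\F_q))=q^{m^2+m}\gamma_m(q)$.
\begin{enumerate}
\item[(a)] We have $v(\Mat_m(\F_q))=\ell\bigl(\binom m2+2\bigr)$. Equivalently, $2v-N$ takes the value $\ell(4-m)$ on $\Mat_m(\F_q)$.
\item[(b)] We have $1\leq\gamma_m(q)<16$.
\item[(c)] If $m\geq3$ and $q=q_1\cdots q_s$, where $s\geq2$ and the $q_i>1$ are powers of $p$, then $\gamma_m(q_1)\cdots\gamma_m(q_s)>\gamma_m(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
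Since $v_p((t)_b)=-\ell b(b+1)/2$, the term of \eqref{eq:FF} indexed by $(b_i)$, including the factor in front of the sum, has valuation
\[
\ell\left(\binom m2+\sum_i\frac{b_i(b_i+3)}2\right).
\]
The inner sum equals $2$ for the term with $b_m=1$ and is larger for every other term. This proves (a).

Dividing \eqref{eq:FF} by $q^{m^2+m}$ gives
\begin{equation}\label{eq:gamma}
\gamma_m(q)=\sum_{(b_i)}\frac{(t)_m}{(t)_{b_1}}\prod_{i\geq2}\frac{t^{(i-1)b_i}}{(t)_{b_i}}.
\end{equation}
The term with $b_1=m$ equals $1$. For the upper bound, we use $(t)_m\leq(t)_{b_1}$ and Euler's identity $\sum_{b\geq0}X^b/(t)_b=\prod_{r\geq0}(1-Xt^r)^{-1}$ to get $\gamma_m(q)\leq\prod_{i\geq1}(1-t^i)^{-i}$. Therefore
\begin{equation}\label{eq:log}
\log\gamma_m(q)\leq\sum_{r\geq1}\frac{t^r}{r(1-t^r)^2}<\frac{-\log(1-t)}{(1-t)^2}.
\end{equation}
As $t\leq1/2$, part (b) follows.

Now let $m\geq3$. The term of \eqref{eq:gamma} with $b_1=m-2$ and $b_2=1$ is at least $t(1+t)(1-t^3)\geq t$. Thus $\gamma_m(q)\geq1+1/q$ for every prime power $q$. In the situation of (c) we have $t\leq1/4$, and so
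\[
\prod_i\gamma_m(q_i)\geq\Bigl(1+\frac1{q_1}\Bigr)\Bigl(1+\frac1{q_2}\Bigr)\geq(1+\sqrt t)^2\geq(1-t)^{-2}>\gamma_m(q).
\]
The last inequality follows from \eqref{eq:log}, because $(1-t)^{-2}<2$.
\end{proof}

We turn to general rings. Let $A$ be a nonzero $p$-ring with identity that is indecomposable as a direct product. Its center $Z$ is a local ring. Let $k$ be the residue field of $Z$, put $J=J(A)$, and write $A/J\cong\prod_i\Mat_{m_i}(E_i)$. Each $E_i$ is a finite extension of $k$. We set
\begin{equation}\label{eq:notation}
f=\log_p|k|,\qquad j=\log_p|J|,\qquad \tau=\sum_i m_i\log_p|E_i|.
\end{equation}
For $x\in A$, define
\[
G_x=\{g\in A^\times: gxg^{-1}-x\in Z\},\qquad D_x=\{gxg^{-1}-x: g\in G_x\}.
\]
The set $G_x$ is a group, and $g\mapsto gxg^{-1}-x$ is a homomorphism from $G_x$ to the additive group of $Z$, with kernel $C_A(x)^\times$ and image $D_x$. Since $gxg^{-1}-x=[gx,g^{-1}]$, we have
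\begin{equation}\label{eq:Dx}
D_x\subseteq Z\cap[A,A].
\end{equation}

The group $D_x$ measures the overlap between conjugation and central translation at $x$, and the next lemma bounds its order. We use the standard facts on lifting idempotents modulo a nilpotent ideal, for which we refer to \cite[Sections 21--23]{L}.

\begin{lemma}\label{lem:key}
Suppose that $A$ is not isomorphic to $\Mat_m(F)$ for any field $F$ and any $m\geq2$. Then every $x\in A$ satisfies
\[
\log_p|D_x|+z(A)\leq j-\tau+2f.
\]
\end{lemma}

\begin{proof}
We first extend scalars. Choose a finite extension $K$ of $k$ in which all the $E_i$ embed over $k$. Write $K=k[X]/(\bar h)$, lift $\bar h$ to a monic polynomial $h\in Z[X]$, and put
\[
B=A[X]/(h)=\bigoplus_{0\leq i<\deg h}AX^i,\qquad I=JB.
\]
The center of $B$ is $Z'=Z[X]/(h)$. It is a local ring with residue field $K$, and its maximal ideal $\mm=J(Z)Z'$ lies in $I$. The ideal $I$ is nilpotent, and
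\begin{equation}\label{eq:layers}
I^r/I^{r+1}=(J^r/J^{r+1})\otimes_kK\qquad(r\geq0).
\end{equation}
In particular, $B/I$ is a product of matrix rings over $K$ whose sizes add up to $\tau/f$. Lift the diagonal matrix units of $B/I$ to orthogonal idempotents $e_a\in B$, $a\in\Omega$, with sum $1$.

For a finite $Z'$-module $M$, let $\lambda(M)=\log_{|K|}|M|$ be its length. Then $\lambda(I)=j/f$, $\lambda(\mm)=z(A)/f-1$ and $|\Omega|=\tau/f$. With $\theta=\log_{|k|}|D_x|$, the assertion becomes
\begin{equation}\label{eq:goal}
\theta\leq\lambda(I)-\lambda(\mm)-|\Omega|+1.
\end{equation}

Partition $\Omega$ into \emph{classes}, one for each simple factor of $B/I$. If $a$ and $b$ lie in the same class, then $e_a\in Be_bB$ and $e_b\in Be_aB$. Hence a central element annihilates $e_a$ if and only if it annihilates $e_b$. Let $\Omega_1$ be the union of the classes of size one, and let $\varepsilon=\sum_{a\in\Omega_1}e_a$. If we select one index from every class, then $\mm$ embeds in the direct sum of the corresponding modules $e_a\mm$. If we select a second index from every class of size at least two, then $(1-\varepsilon)\mm$ embeds in the direct sum for these second indices. Thus
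\begin{equation}\label{eq:center}
\lambda(\mm)+\lambda((1-\varepsilon)\mm)\leq\sum_{a\in\Omega}\lambda(e_a\mm).
\end{equation}

Define a graph $\Delta$ on $\Omega$ by joining $a$ and $b$ when they lie in different classes and
\[
W_{ab}=e_aBe_b+e_bBe_a\neq0.
\]
This condition depends only on the classes of $a$ and $b$. Since $B$ has no central idempotents other than $0$ and $1$, the induced graph on the set of classes is connected. It follows that $\Delta$ is connected whenever there are at least two classes. Let $\mathcal E$ be the edge set of $\Delta$. By the Peirce decomposition, we have a direct sum
\begin{equation}\label{eq:peirce}
\bigoplus_{a\in\Omega}e_a\mm\ \oplus\bigoplus_{\{a,b\}\in\mathcal E}W_{ab}\ \subseteq I.
\end{equation}

\smallskip
\emph{Case 1: $\Omega_1=\varnothing$.} Since $D_x\subseteq Z$, we have $\theta\leq\lambda(\mm)+1$. So it suffices to prove that
\begin{equation}\label{eq:case1}
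\lambda(I)\geq2\lambda(\mm)+|\Omega|.
\end{equation}
If there are at least two classes, then $\Delta$ is connected and contains a $4$-cycle. Hence $|\mathcal E|\geq|\Omega|$, and \eqref{eq:case1} follows from \eqref{eq:center} and \eqref{eq:peirce}.

If there is only one class, put $m=|\Omega|\geq2$ and fix $a\in\Omega$. Then $B\cong\Mat_m(e_aBe_a)$ and $\lambda(I)=m^2\mu$, where $\mu=\lambda(e_aIe_a)\geq\lambda(\mm)$. Moreover $\mu\geq1$, for otherwise $J=0$ and $A$ is a ring of $m\times m$ matrices over a field. Thus $\lambda(I)\geq2\mu+m^2-2\geq2\lambda(\mm)+m$, as required.

\smallskip
\emph{Case 2: $\Omega_1\neq\varnothing$.} Either $\Delta$ has a single vertex or there are at least two classes, so $|\mathcal E|\geq|\Omega|-1$. Consider the $Z'$-linear maps $\pi,\varphi:B\to B$ given by
\[
\pi(u)=\sum_{a\in\Omega_1}e_aue_a,\qquad \varphi(u)=\pi([u,x]).
\]
We have $\varphi(e_a)=0$ for every $a\in\Omega$, so $\varphi$ vanishes on each $e_a\mm$. We claim that $\varphi$ also has a nonzero kernel on $W_{ab}$ for each edge $\{a,b\}$. Put $x_{ab}=e_axe_b+e_bxe_a\in W_{ab}$. Comparing diagonal Peirce components, we see that
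\[
\varphi(u)=\pi([u,x_{ab}])\qquad\text{for all }u\in W_{ab}.
\]
Thus $x_{ab}$ lies in the kernel, and if $x_{ab}=0$, then all of $W_{ab}$ does. This proves the claim. By \eqref{eq:peirce},
\[
\lambda(\varphi(I))\leq\lambda(I)-\sum_{a\in\Omega}\lambda(e_a\mm)-|\Omega|+1.
\]
In view of \eqref{eq:center}, the module $M=\varphi(I)+(1-\varepsilon)\mm$ satisfies
\[
\lambda(M)\leq\lambda(I)-\lambda(\mm)-|\Omega|+1.
\]
To obtain \eqref{eq:goal}, it remains to show that $\theta\leq\lambda(M)$.

Let $d\in D_x$. Since $D_x$ is a $p$-group, a Sylow $p$-subgroup of $G_x$ maps onto it. So $d=gxg^{-1}-x$ for some unit $g$ of $p$-power order, and $[g,x]=dg$. Each $a\in\Omega_1$ corresponds to a factor $K$ of $B/I$. In such a factor the image of $d$ is $0$, because $K$ is commutative, and the image of $g$ is $1$, because $p$ does not divide $|K^\times|$. Consequently
\[
d\in\mm,\qquad \varepsilon(g-1)\in I,\qquad (g-1)\varepsilon\in I,\qquad \pi(g)\in\varepsilon+I.
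\]
In particular, $u=(g-1)-(1-\varepsilon)(g-1)(1-\varepsilon)$ belongs to $I$. The map $\varphi$ vanishes at $1$ and on $(1-\varepsilon)B(1-\varepsilon)$, so $\varphi(u)=\varphi(g)=d\pi(g)$. Hence $M$ contains the element
\begin{equation}\label{eq:leading}
d\pi(g)+(1-\varepsilon)d\in d+dI.
\end{equation}

For $r\geq0$, let $D^{(r)}$ be the image of $D_x\cap J^r$ in $J^r/J^{r+1}$, and let $M^{(r)}$ be the image of $M\cap I^r$ in $I^r/I^{r+1}$. By \eqref{eq:leading}, the $K$-vector space $M^{(r)}$ contains $D^{(r)}$. The set $D^{(r)}$ contains at least $\log_{|k|}|D^{(r)}|$ vectors that are linearly independent over $k$, and by \eqref{eq:layers} they remain independent over $K$. Therefore
\[
\lambda(M)=\sum_{r\geq0}\dim_KM^{(r)}\geq\sum_{r\geq0}\log_{|k|}|D^{(r)}|=\theta.\qedhere
\]
\end{proof}

We can now count commuting pairs one orbit at a time.

\begin{lemma}\label{lem:valuation}
Let $R$ be a $p$-ring with no direct factor isomorphic to $\Mat_m(F)$, where $F$ is a field and $m\geq2$. Then
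\begin{equation}\label{eq:valuation}
2v(R)\geq N(R)+3z(R)-w(R)\geq N(R)+2z(R).
\end{equation}
\end{lemma}

\begin{proof}
The second inequality holds because $w(R)\leq z(R)$. For the first, we begin by adjoining an identity. Choose $r\geq1$ with $p^rR=0$, and give $R^1=\mathbb Z/p^r\mathbb Z\oplus R$ the usual ring structure. Passing from $R$ to $R^1$ increases $N$ and $z$ by $r$, increases $v$ by $2r$, and does not change $w$. So it preserves $2v-N-3z+w$. A direct factor $\Mat_m(F)$ of $R^1$ with $m\geq2$ would have zero image in the commutative ring $R^1/R$, and would therefore be a direct factor of $R$. Thus we may assume that $R$ has an identity. By additivity, we may also assume that $R=A$ is nonzero and indecomposable, and we use the notation \eqref{eq:notation}.

Let $A^\times\times Z$ act on $A$ by $(g,d)\cdot x=gxg^{-1}+d$. The stabilizer of $x$ is isomorphic to $G_x$, so it has order $|C^\times|\,|D_x|$, where $C=C_A(x)$. Centralizer orders are constant on orbits. Hence the orbit of $x$ contributes
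\[
T_x=|A^\times|\cdot\frac{|C|}{|C^\times|}\cdot\frac{|Z|}{|D_x|}
\]
to the sum $c(A)=\sum_{y\in A}|C_A(y)|$.

From $|A^\times|=|J|\prod_i|\GL_{m_i}(E_i)|$ we get
\[
2v_p(|A^\times|)=2j+\sum_i(m_i^2-m_i)\log_p|E_i|=N(A)+j-\tau.
\]
Similarly, $|C|/|C^\times|$ is the product of the ratios $|\Mat_m(E)|/|\GL_m(E)|$ over the simple factors $\Mat_m(E)$ of $C/J(C)$. Such a ratio has valuation $\binom{m+1}2\log_p|E|$. This is at least $f$, since $Z$ is a central subring of $C$ and so $E$ contains a copy of $k$. Together with Lemma \ref{lem:key} and \eqref{eq:Dx}, these estimates give
\begin{align*}
2v_p(T_x)&\geq N(A)+(j-\tau+2f)+2z(A)-2\log_p|D_x|\\
&\geq N(A)+3z(A)-\log_p|D_x|\\
&\geq N(A)+3z(A)-w(A).
\end{align*}
Summing over the orbits proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:div}}

\begin{proof}[Proof of Theorem \ref{thm:div}]
The quantities $|R|$, $|Z(R)|$ and $c(R)$ are multiplicative on direct products. So we may assume that $R$ is an indecomposable $p$-ring, and we must show that $2v(R)\geq N(R)+2z(R)$. If $R\cong\Mat_2(F)$, equality holds by Lemma \ref{lem:matrix}(a). In every other case Lemma \ref{lem:valuation} applies.
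\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q=p^\ell$, and write $R=P\times R'$, where $P$ is a $p$-ring and $|R'|$ is prime to $p$. By \eqref{eq:hyp} and Lemma \ref{lem:matrix}(a), we have $N(P)\leq n^2\ell$ and
\[
v(P)-2N(P)\leq v_p(\Pr(R))=\ell\left(\binom n2+2-2n^2\right).
\]
Doubling the last inequality and adding $3N(P)\leq3n^2\ell$, we obtain
\begin{equation}\label{eq:small}
2v(P)-N(P)\leq(4-n)\ell.
\end{equation}

Split off matrix rings from $P$ for as long as possible. This gives
\[
P\cong P_0\times\prod_{i=1}^s\Mat_{m_i}(\F_{q_i}),\qquad q_i=p^{f_i},\quad m_i\geq2,
\]
where $s\geq0$ and the possibly zero ring $P_0$ satisfies the hypothesis of Lemma \ref{lem:valuation}. Put $N_0=N(P_0)$, $z_0=z(P_0)$, $v_0=v(P_0)$ and $\sigma=\sum_if_i$. Then
\begin{equation}\label{eq:P0}
2v_0-N_0\geq2z_0\geq0.
\end{equation}
The bound on $N(P)$, together with \eqref{eq:small} and Lemma \ref{lem:matrix}(a), yields
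\begin{equation}\label{eq:moments}
\sum_if_im_i^2\leq n^2\ell-N_0,\qquad \sum_if_i(m_i-4)\geq(n-4)\ell+2v_0-N_0.
\end{equation}
Let $\kappa=n^2-7n-4$. For every integer $m$,
\[
0\leq(m-n)(m-n-1)=m^2-(2n+1)(m-4)+\kappa.
\]
Taking $m=n$ shows that $n^2-(2n+1)(n-4)=-\kappa$. Hence \eqref{eq:moments} gives
\begin{equation}\label{eq:quadratic}
0\leq\sum_if_i(m_i-n)(m_i-n-1)\leq\kappa(\sigma-\ell)-N_0-(2n+1)(2v_0-N_0).
\end{equation}
We claim that $P_0=0$ and $\sigma=\ell$.

Suppose first that $n\geq8$, so that $\kappa>0$. The ratio $c(T)/|T|$ is multiplicative on direct products and is at least $1$ for every finite ring $T$. So Lemma \ref{lem:matrix}(b) and \eqref{eq:hyp} show that
\[
\prod_iq_i^{m_i}\leq\frac{c(R)}{|R|}=|R|\Pr(R)\leq q^n\gamma_n(q)<p^4q^n.
\]
Thus $\sum_if_im_i\leq n\ell+3$. By \eqref{eq:P0} and the second inequality in \eqref{eq:moments}, we have $4\sigma\leq4\ell+3$, and so $\sigma\leq\ell$. None of the three terms on the right of \eqref{eq:quadratic} is now positive, so all of them vanish. This proves the claim for $n\geq8$.

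Suppose next that $3\leq n\leq7$, so that $\kappa<0$. The assumption on the center says that $\sigma+z_0\geq\ell$, and hence $\kappa(\sigma-\ell)\leq-\kappa z_0$. From \eqref{eq:quadratic} we get
\begin{align*}
0&\geq\kappa z_0+N_0+(2n+1)(2v_0-N_0)\\
&=2n(2v_0-N_0-2z_0)+2(v_0-2z_0)+n(n-3)z_0.
\end{align*}
The three summands in the last line are nonnegative, by \eqref{eq:P0}, \eqref{eq:cosets} and $n\geq3$, so they all vanish. The equality $v_0=2z_0$ shows that $P_0$ is commutative, that is, $z_0=N_0$. The first summand then equals $2nN_0$, so $P_0=0$. Now $\sigma\geq\ell$, while \eqref{eq:quadratic} gives $\kappa(\sigma-\ell)\geq0$. Hence $\sigma=\ell$, and the claim holds in this case too.

By the claim and \eqref{eq:quadratic}, every $m_i$ equals $n$ or $n+1$. Since $\sum_if_i=\ell$, the first inequality in \eqref{eq:moments} forces $m_i=n$ for all $i$. Thus $|P|=q^{n^2}$, so $R'=0$ and
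\[
R\cong\prod_{i=1}^s\Mat_n(\F_{q_i}),\qquad q_1\cdots q_s=q.
\]
The equality of commuting probabilities now reads $\prod_i\gamma_n(q_i)=\gamma_n(q)$. By Lemma \ref{lem:matrix}(c), we have $s=1$, and therefore $R\cong\Mat_n(\F_q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}

\begin{proof}
Let $q=p^\ell$ and $Z=Z(R)$. The vertex set of $\Gamma(R)$ is finite and contains a coset of $Z$, so $R$ is finite. Put $\zeta=|Z|$ and $\delta=\zeta-q$. Counting vertices gives $|R|=q^{n^2}+\delta$. A vertex $x$ has degree $|C_R(x)|-\zeta-1$, so
\[
c(R)=\zeta|R|+\sum_{x\notin Z}(\deg x+\zeta+1).
\]
If $\delta=0$, it follows that $R$ has the same order, the same order of the center, and the same number of commuting pairs as $\Mat_n(\F_q)$. For $n\geq3$, Theorem \ref{thm:main} then gives $R\cong\Mat_n(\F_q)$. This proves (a).

Assume (b), and let $n\geq3$. We only have to show that $\delta=0$. For isomorphic graphs and rings with identity this is the result of \cite{A}; we check that the degrees suffice. If a nonscalar matrix has a centralizer of dimension $d$, then $R$ has a centralizer of order $q^d+\delta$. Hence
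\begin{equation}\label{eq:divides}
\zeta\mid q^d-q\qquad\text{and}\qquad q^d+\delta\mid q^{n^2}+\delta.
\end{equation}
Nilpotent matrices of Jordan types $(n)$, $(n-1,1)$ and $(2,1^{n-2})$ give $d=n$, $d=n+2$ and $d=n^2-2n+2$, respectively. The first two values show that $\zeta$ divides $(q^{n+2}-q)-q^2(q^n-q)=q^3-q$. In particular, $-q<\delta<q^3$.

If $n\geq4$, take $d=n^2-2n+2\geq2n+2$. By \eqref{eq:divides}, the number $q^d+\delta$ divides $\delta(q^{2n-2}-1)$. The latter has absolute value less than $q^{2n+1}<q^d+\delta$, so $\delta=0$.

If $n=3$, take $d=5$ and put
\[
h=\frac{q^5+\delta}{\zeta}=1+\frac{q^3-q}{\zeta}(q^2+1).
\]
Then $h$ divides $|R|/\zeta=1+(h-1)(q^4+1)$, so $h$ divides $q^4$. Both $h$ and $q^4$ are congruent to $1$ modulo $q^2+1$, and hence so is $q^4/h$. As $q^4/h<q^2$, we conclude that $h=q^4$. This gives $\zeta=q$, as required.

It remains to treat $n=2$, where $R$ has an identity. Every noncentral element of $R$ now has a centralizer of order $q^2-q+\zeta$. In a product of two noncommutative rings, the elements $(x,0)$ and $(x,y)$, with $x$ and $y$ noncentral, have centralizers of different orders. Therefore $R=A\times T$, where $T$ is commutative and $A$ is an indecomposable $r$-ring for some prime $r$. For noncentral $x\in A$, the indices
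\[
\rho=[C_A(x):Z(A)]=1+\frac{q^2-q}{\zeta},\qquad [A:Z(A)]=1+(\rho-1)(q^2+q+1)
\]
are powers of $r$. Since $r^a-1$ divides $r^b-1$ only when $a$ divides $b$, we have $[A:Z(A)]=\rho^t$ for an integer $t$, and
\begin{equation}\label{eq:rho}
\rho(1+\rho+\dots+\rho^{t-2})=q(q+1).
\end{equation}
Here $t\geq3$, because $q(q+1)$ is not a prime power. If $A$ is a matrix ring over a field $F$, then regularity of the graph forces $A\cong\Mat_2(F)$. In that case $t=3$ and $|F|=\rho=q=\zeta$, so $T=0$ and we are done.

Suppose that $A$ is not such a matrix ring. By \eqref{eq:cosets}, we have $c(A)=|Z(A)|^2(\rho^t+\rho(\rho^t-1))$, whose $r$-part is $|Z(A)|^2\rho$. The first inequality in \eqref{eq:valuation}, for the prime $r$, shows that $\rho^{t-2}$ divides $|Z(A)\cap[A,A]|$. This number divides $\zeta$, which divides $q(q-1)$. If $r\neq p$, then $\rho^{t-2}\mid q-1$, while $\rho\mid q+1$ by \eqref{eq:rho}. Thus $\rho=2$ and $q^2+q+2=2^t\leq4(q-1)$, which is impossible. Hence $r=p$, and \eqref{eq:rho} gives $\rho=q$, $t=3$ and $\zeta=q$. It follows that $R=A$ has order $q^4$ and that $Z\subseteq[R,R]$.

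Put $J=J(R)$. Since $1\in[R,R]$, the ring $R/J$ is noncommutative. So there are idempotents $e$ and $e'=1-e$ such that neither $eRe'$ nor $e'Re$ lies in $J$. The centralizer $C_R(e)=eRe\oplus e'Re'$ has order $q^2$, whence $|eRe'|\,|e'Re|=q^2$. For $0\neq u\in eRe'$ we have $Z\oplus eRe'\subseteq C_R(u)$, so $|eRe'|\leq q$. Likewise $|e'Re|\leq q$. Thus both orders equal $q$, and $C_R(u)=Z\oplus eRe'$.

The map $C_R(e)\to eRe'$, $y\mapsto[u,y]$, therefore has kernel $Z$ and is onto. In particular, $u\notin J$. This shows that $eJe'=0$, and by symmetry $e'Je=0$. Hence $J\subseteq C_R(e)$ and $[u,J]\subseteq J\cap eRe'=0$, so $J\subseteq Z$. For $a\in J$ and $x,y\in R$, we now have $a[x,y]=[ax,y]=0$. Since $1\in[R,R]$, this gives $J=0$. Then $A$ is semisimple and indecomposable, so it is a matrix ring over a field. This contradiction finishes the proof.
\end{proof}

\begin{remark}\label{rem:two}
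The restrictions at $n=2$ cannot be dropped. Let $U$ be the $\F_q$-span of the matrix units $E_{12},E_{13},E_{22},E_{23}$ in $\Mat_3(\F_q)$. This is a ring of order $q^4$ without identity, in which $E_{13}$ is central. The commutators
\[
[E_{12},E_{22}]=E_{12},\qquad [E_{22},E_{23}]=E_{23},\qquad [E_{12},E_{23}]=E_{13}
\]
are linearly independent. So $Z(U)=\F_qE_{13}$, and two elements of $U$ commute exactly when they are linearly dependent modulo the center. The same description holds in $\Mat_2(\F_q)$. Hence $\Gamma(U)\cong\Gamma(\Mat_2(\F_q))$ and $\Pr(U)=\Pr(\Mat_2(\F_q))$.
\end{remark}

\begin{remark}
The threshold $n=8$ in Theorem \ref{thm:main} is the point at which the coefficient $\kappa$ in \eqref{eq:quadratic} changes sign. We do not know whether the assumption on the center is necessary for $3\leq n\leq7$.
\end{remark}

\section*{Declaration of generative AI use}
This paper, including its proofs, was produced by an AI system.

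\end{document}
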